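\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathcal P}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\En}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dv}{div}

\title{Uniqueness for diffusions coupled by optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove uniqueness, in every dimension, for systems of Fokker--Planck equations whose drifts are given by the Kantorovich potentials of their own solutions. These systems were introduced by Laborde, who obtained uniqueness on the line. Our result holds for linear diffusion on a smooth bounded convex domain, with any number of species, any Lipschitz cost and arbitrary initial measures. It follows from a stability estimate in which the difference of two potentials appears only through its pairing with the difference of the two solutions. The same estimate shows that the mean-field Langevin dynamics is well posed for every convex Lipschitz functional, without differentiability. Finally, for two species and the quadratic cost, we prove a dimension-free logarithmic Sobolev inequality. It gives exponential convergence at a rate that does not deteriorate as the coupling becomes strong.
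\end{abstract}

\section{Introduction}

This paper is concerned with populations that diffuse and interact through an optimal transport problem. We address two questions. The first is whether the initial state determines the evolution, and we show that it does as soon as the cost is Lipschitz. The second is the speed of convergence to equilibrium, which we estimate for two populations and the quadratic cost. The notions of solution and of Kantorovich potential are made precise at the end of this introduction.

Let $\Omega\subset\R^d$ be a smooth bounded convex domain and let $c:\overline\Omega^m\to\R$ be a cost. For an $m$-tuple $\mu=(\mu^1,\dots,\mu^m)$ of probability measures, let $\T_c(\mu)$ be the minimum of $\int c\dd\pi$ over the measures $\pi$ with marginals $\mu^1,\dots,\mu^m$. We consider, with no-flux boundary conditions, the system
\begin{equation}\label{eq:system}
 \partial_t\mu^i=\Delta\mu^i+\dv\bigl(\mu^i\nabla(V_i+\varphi^i_t)\bigr),\qquad i=1,\dots,m,
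\end{equation}
where the $V_i$ are given and $\varphi_t$ is a Kantorovich potential for $\T_c(\mu_t)$. For $m=2$ and the quadratic cost, the two equations are coupled by a Monge--Amp\`ere equation.

Such systems were introduced by Laborde \cite{Lab} as a dynamical model of urban planning. He constructed solutions by the scheme of Jordan, Kinderlehrer and Otto \cite{JKO}, for linear and for porous medium diffusion. He proved uniqueness in dimension one, where suitable transport costs are displacement convex. To our knowledge, uniqueness has remained open for $d\geq2$. Carlier, Chizat and Laborde \cite{CCL} proved well-posedness when $\T_c$ is replaced by its entropic regularization, with estimates that degenerate as the regularization vanishes.

The usual methods do not apply to \eqref{eq:system}. For $d\geq2$, the squared Wasserstein distance is not displacement semiconvex, which rules out the contraction arguments of \cite{AGS} and their versions for several species \cite{CHMR}. Uniqueness theorems for McKean--Vlasov equations with bounded drift \cite{Lac,MV} require a Lipschitz dependence on the law, whereas the general stability estimates for optimal maps are only of H\"older type \cite{DM}. Regularity theory is not available either, since optimal maps for smooth costs and smooth densities may be discontinuous \cite{Loe}.

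\medskip
We use only one property of Kantorovich potentials: they depend monotonically on the marginals, in the sense of Lasry and Lions \cite{LL}. Our main result, Theorem~\ref{thm:stab}, concerns two solutions $\mu,\tilde\mu$ of Fokker--Planck systems with arbitrary Lipschitz potentials $\phi,\tilde\phi$. When the initial data agree, it gives, for every $\gamma<1$,
\begin{equation}\label{eq:intro-stab}
 \sup_{t\leq T}W_1(\mu_t,\tilde\mu_t)^2
 \leq C\left(\int_0^T\Bigl[\sum_i\int(\tilde\phi^i_t-\phi^i_t)\dd(\mu^i_t-\tilde\mu^i_t)\Bigr]_+\dd t\right)^{\gamma}.
\end{equation}
For two solutions of \eqref{eq:system}, the right-hand side vanishes. Hence \eqref{eq:system} has exactly one solution for every initial datum, in every dimension (Corollary~\ref{cor:OT}). This settles the uniqueness problem for linear diffusion and a cost common to all species. Degenerate diffusions and species-dependent costs, which are allowed in the existence theory of \cite{Lab}, are not covered.

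More generally, $\T_c$ can be replaced by any functional that is convex under mixtures and Lipschitz for $W_1$ (Theorem~\ref{thm:wp}). The resulting equation is the mean-field Langevin dynamics, which is studied in \cite{HRSS,Chi,NWS} under smoothness assumptions on the functional. Estimate \eqref{eq:intro-stab} also gives a rate for the convergence of the regularized flows of \cite{CCL} (Corollary~\ref{cor:entropic}).

The proof measures $\mu-\tilde\mu$ in a negative Sobolev norm weighted by $\tilde\mu+\delta$. This is a linearized Wasserstein distance, and we compute its dissipation as in the Eulerian calculus of Otto and Westdickenberg \cite{OW} and of Daneri and Savar\'e \cite{DS}. With this weight, the difference of the drifts contributes exactly the pairing in \eqref{eq:intro-stab}, up to an error of order $\delta$. The remaining terms are controlled by the dissipation, at the price of a Gronwall factor $\delta^{-o(1)}$. We then optimize in $\delta$, in the spirit of Yudovich's argument \cite{Yud}.

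\medskip
We also study the long-time behavior when $m=2$ and $c(x,y)=\frac\lambda2|x-y|^2$. The free energy is then
\begin{equation}\label{eq:energy}
 \En(\mu)=\sum_{i=1}^2\int(\log\mu^i+V_i)\dd\mu^i+\frac\lambda2W_2^2(\mu^1,\mu^2).
\end{equation}
The argument of \cite{Chi,NWS}, combined with the Holley--Stroock perturbation lemma, leads to a rate of convergence that is exponentially small in $\lambda$. If $V_i$ is $\kappa_i$-convex, Theorem~\ref{thm:LSI} shows that $\En(\mu_t)-\min\En$ decays like $e^{-2\kappa t}$, where
\begin{equation}\label{eq:kappa}
 \kappa=\frac{\kappa_1+\kappa_2}2+\lambda-\sqrt{\Bigl(\frac{\kappa_1-\kappa_2}2\Bigr)^2+\lambda^2},
\end{equation}
provided that $\kappa>0$. This rate increases with $\lambda$ from $\min(\kappa_1,\kappa_2)$ to $(\kappa_1+\kappa_2)/2$, so one of the potentials may be non-convex. The proof uses a coupling of four measures due to Gozlan, Malamut and Waldspurger \cite{GMW}.

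Section~\ref{sec:stab} contains the proof of the stability estimate. Section~\ref{sec:wp} applies it to convex functionals and to \eqref{eq:system}. Section~\ref{sec:LSI} deals with convergence to equilibrium.

\subsection*{Notation}
The set $\Omega\subset\R^d$ is open, bounded and convex, with smooth boundary and outer normal $n$. We write $\Pp$ for the set of probability measures on $\overline\Omega$, and we identify an absolutely continuous measure with its density. The Wasserstein distances are denoted by $W_1$ and $W_2$. For $\mu,\nu\in\Pp^m$ and an $m$-tuple $\phi$ of continuous functions, we set
\[
 W_1(\mu,\nu)=\sum_iW_1(\mu^i,\nu^i),\qquad \langle\phi,\mu\rangle=\sum_i\int\phi^i\dd\mu^i .
\]
A \emph{Kantorovich potential} for $\T_c(\mu)$ is an $m$-tuple $\varphi$ of Lipschitz functions such that $\sum_i\varphi^i(x_i)\leq c(x_1,\dots,x_m)$ and $\langle\varphi,\mu\rangle=\T_c(\mu)$.

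Let $b$ be a bounded measurable vector field on $(0,T)\times\Omega$. A \emph{weak solution} of
\begin{equation}\label{eq:FP}
 \partial_t\mu=\Delta\mu+\dv(\mu b)
\end{equation}
is a weakly continuous curve $(\mu_t)_{t\in[0,T]}$ in $\Pp$, with $\mu_t$ absolutely continuous for almost every $t$, such that
\[
 \int\xi\dd(\mu_t-\mu_0)=\int_0^t\!\!\int(\Delta\xi-b_r\cdot\nabla\xi)\dd\mu_r\dd r
\]
for all $\xi\in C^\infty(\overline\Omega)$ with $\partial_n\xi=0$. We call $(\mu,\phi)$ an \emph{$L$-solution} if $\phi$ is measurable in $(t,x)$, each $\phi^i_t$ is $L$-Lipschitz, and each $\mu^i$ is a weak solution of \eqref{eq:FP} with $b=\nabla\phi^i$. A \emph{solution} is an $L$-solution for some $L$.

\section{A stability estimate for Fokker--Planck systems}\label{sec:stab}

In this section we prove \eqref{eq:intro-stab}, in a form that allows different initial data.

\begin{theorem}[Stability under monotone perturbations]\label{thm:stab}
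Let $(\mu,\phi)$ and $(\tilde\mu,\tilde\phi)$ be two $L$-solutions on $[0,T]$. Let $M\geq0$ and set
\[
 \eta=W_1(\mu_0,\tilde\mu_0)^{\frac2{d+3}}
 +\int_0^T\Bigl[\langle\tilde\phi_t-\phi_t,\mu_t-\tilde\mu_t\rangle-MW_1(\mu_t,\tilde\mu_t)^2\Bigr]_+\dd t .
\]
For every $\gamma\in(0,1)$ there is a constant $C=C(\Omega,m,L,M,T,\gamma)$ such that
\[
 \sup_{t\in[0,T]}W_1(\mu_t,\tilde\mu_t)^2\leq C\eta^\gamma .
\]
\end{theorem}

Below, $C$ denotes constants that depend only on $\Omega,m,L,M,T$. In particular, they do not depend on the initial data or on the parameter $\delta$ introduced later. We extend drifts by zero after time $T$, and all estimates are understood for times up to $2T$.

\subsection{Classical estimates}

Let $P_r$ be the Neumann heat semigroup and $k_r(x,y)\leq Cr^{-d/2}$ its kernel. Since $\Omega$ is convex, for Lipschitz $\xi$ and bounded $f>0$ we have
\begin{equation}\label{eq:heat}
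 |\nabla P_r\xi|\leq P_r|\nabla\xi|,\qquad
 r\,|\nabla\log P_rf|^2\leq\log\frac{\|f\|_\infty}{P_rf},
\end{equation}
see \cite[Chapter~3]{Wang}. The second inequality is Hamilton's estimate \cite{Ham}. It implies that $\|\nabla P_rf\|_\infty\leq Cr^{-1/2}\|f\|_\infty$ for every bounded $f$, and hence that $|\nabla k_r|\leq Cr^{-(d+1)/2}$.

Let $\mu$ be a weak solution of \eqref{eq:FP} with $|b|\leq L$. Testing with Neumann eigenfunctions and using density gives Duhamel's formula
\begin{equation}\label{eq:Duhamel}
 \int\xi\dd\mu_t=\int P_{t-s}\xi\dd\mu_s-\int_s^t\!\!\int b_r\cdot\nabla P_{t-r}\xi\dd\mu_r\dd r,\qquad 0\leq s\leq t.
\end{equation}
By Gronwall's lemma in total variation, $\mu$ is determined by $b$ and $\mu_0$. It is therefore the solution obtained by smoothing $b$ and $\mu_0$ and passing to the limit, and the classical a priori estimates apply to it. We use the following three. The local estimates behind the first two extend to the boundary by flattening and even reflection.

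\begin{itemize}
\item[(P1)] \emph{Regularity} \cite{Lie,DK}. For $s>0$, the density is H\"older continuous on $[s,2T]\times\overline\Omega$, with bounds depending only on $\Omega,L,T,s$. It belongs to $L^p(s,2T;W^{1,p}(\Omega))$ for all $p<\infty$. Moreover, $\partial_t\mu$ acts on $\xi\in H^1(\Omega)$ by $\xi\mapsto-\int(\nabla\mu+\mu b)\cdot\nabla\xi$.

\item[(P2)] \emph{Harnack inequality} \cite{AS}. For $0<s<t$, we have $\mu_s(x)\leq\mu_t(y)\exp\bigl(C\frac{|x-y|^2}{t-s}+C\frac ts\bigr)$. Since the mass is one, this gives
\begin{equation}\label{eq:Aronson}
 C^{-1}e^{-C/t}\leq\mu_t\leq Ct^{-d/2}.
\end{equation}

\item[(P3)] \emph{Maximal regularity} \cite{DK}. Let $2\leq p<\infty$ and let $J$ be a time interval. Suppose that $\partial_tv-\Delta v+\omega v=\dv F+f$ on $J\times\Omega$, with $(\nabla v+F)\cdot n=0$ and zero initial value. If $\omega\geq\omega_0(\Omega,p)$, then
\[
 \|\nabla v\|_{L^p(J\times\Omega)}\leq C(\Omega,p)\bigl(\|F\|_{L^p(J\times\Omega)}+\omega^{-1/2}\|f\|_{L^p(J\times\Omega)}\bigr).
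\]
\end{itemize}

\subsection{Estimates on the weight}

Let $\mu$ be as above. We fix $\delta\in(0,1]$ and set
\[
 u_t=\mu_t+\delta,\qquad \Lambda=1+\log\frac1\delta,\qquad p=3d,\qquad
 K(t)=\bigl(1+\|\nabla\log u_t\|_{L^p(\Omega)}\bigr)^{3/2}.
\]
The function $K$ will be the coefficient in Gronwall's lemma, so we need its integral to be $o(\Lambda)$. We first compare $u$ with the heat flow on short intervals.

\begin{lemma}\label{lem:compare}
There is $c_0\in(0,1)$, depending only on $\Omega,L,T$, such that
\[
 \tfrac12P_{t-s}u_s\leq u_t\leq\tfrac32P_{t-s}u_s
 \qquad\text{whenever }0\leq s<t\leq2T\text{ and }t-s\leq c_0\max(s,\delta).
\]
\end{lemma}

\begin{proof}
Assume first that $s>0$. Put $h=t-s$ and $\bar u_r=P_{r-s}u_s$. The supremum $N$ of $u/\bar u$ on $[s,t]\times\overline\Omega$ is finite. For $t'\in(s,t]$, formula \eqref{eq:Duhamel} gives
\begin{equation}\label{eq:cmp1}
 |u_{t'}-\bar u_{t'}|(y)\leq LN\int_s^{t'}\!\!\int|\nabla_zk_{t'-r}(z,y)|\,\bar u_r(z)\dd z\dd r .
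\end{equation}
Write $\tau=t'-r$. Applying \eqref{eq:heat} to $f=k_{\tau/2}(\cdot,y)$, we get
\[
 |\nabla_zk_\tau|\leq k_\tau\Bigl(\frac2\tau\log\frac{C\tau^{-d/2}}{k_\tau}\Bigr)^{1/2}.
\]
The measure $k_\tau(z,y)\bar u_r(z)\dd z/\bar u_{t'}(y)$ is a probability. Jensen's inequality, for the square root and then for the logarithm, yields
\[
 \int|\nabla_zk_\tau(z,y)|\,\bar u_r(z)\dd z
 \leq\bar u_{t'}(y)\Bigl(\frac2\tau\log\frac{C\tau^{-d/2}\int\bar u_r}{\bar u_{t'}(y)}\Bigr)^{1/2}.
\]
Here $\int\bar u_r\leq1+|\Omega|$. By \eqref{eq:Aronson}, we also have $\bar u\geq a:=\max(\delta,C^{-1}e^{-C/s})$. The right-hand side of \eqref{eq:cmp1} is thus at most
\[
 CN\bar u_{t'}(y)\sqrt{h\bigl(1+|\log h|+\log(1/a)\bigr)} .
\]
The assumption $h\leq c_0\max(s,\delta)$ implies $h\leq Cc_0$ and $h\log(1/a)\leq Cc_0$. For small $c_0$, we obtain $|u-\bar u|\leq N\bar u/3$. Hence $N\leq3/2$ and $|u-\bar u|\leq\bar u/2$. The case $s=0$ follows by weak continuity.
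\end{proof}

From now on, $t_1=c_0\delta$.

\begin{lemma}\label{lem:K}
If $t_1\leq T$, then $\int_{t_1}^TK(t)\dd t\leq C\Lambda^{3/4}$.
\end{lemma}

\begin{proof}
Fix $s\in[t_1/2,T]$. Set $h=c_0s$, $J=[s+h/4,s+h]$ and $\bar u_r=P_{r-s}u_s$. By \eqref{eq:Aronson}, we have $\log(\|u_s\|_\infty/\delta)\leq C\Lambda$. So \eqref{eq:heat} gives
\[
 |\nabla\log\bar u|\leq G:=C\sqrt{\Lambda/s}\qquad\text{on }J\times\Omega .
\]
Note that $1+1/h\leq CG^2$. By Lemma~\ref{lem:compare}, the ratio $\rho=u/\bar u$ lies in $[\frac12,\frac32]$ on $J\times\Omega$. With $\beta=b\mu/u$, which satisfies $|\beta|\leq L$, it solves
\[
 \partial_t\rho-\Delta\rho=\dv(\beta\rho)+(2\nabla\rho+\beta\rho)\cdot\nabla\log\bar u,
 \qquad(\nabla\rho+\beta\rho)\cdot n=0 .
\]
Let $\chi(t)$ increase linearly from $0$ to $1$ on $[s+h/4,s+h/2]$ and equal $1$ afterwards. Then $v=\chi\rho$ satisfies the equation in (P3), with $F=\beta v$ and
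\[
 f=\omega v+\chi'\rho+(2\nabla v+\beta v)\cdot\nabla\log\bar u,
 \qquad |f|\leq C(\omega+G^2)+2G|\nabla v| .
\]
Take for $\omega$ a large constant multiple of $G^2$. The term containing $\|\nabla v\|_{L^p}$, which is finite by (P1), is then absorbed, and $\|\nabla v\|_{L^p(J\times\Omega)}\leq CGh^{1/p}$. Since $\nabla\log u=\nabla\log\bar u+\nabla\rho/\rho$, H\"older's inequality in time gives
\[
 \int_{(1+c_0/2)s}^{(1+c_0)s}K(t)\dd t\leq ChG^{3/2}\leq C\Lambda^{3/4}s^{1/4}.
\]
These intervals cover $[t_1,T]$ when $s$ runs through a geometric progression in $[t_1/2,T]$ with ratio $(1+c_0)/(1+c_0/2)$. Summing proves the lemma.
\end{proof}

The role of $K$ comes from the following inequality of Hardy type.

\begin{lemma}\label{lem:Hardy}
For almost every $t$ and every $z\in H^1(\Omega;\R^d)$,
\[
 \int|\nabla\log u_t|^2|z|^2u_t\leq C\int|Dz|^2u_t+CK(t)^2\int|z|^2u_t .
\]
\end{lemma}

\begin{proof}
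Put $g=|\nabla\log u_t|$ and $v=\sqrt{u_t}\,z\in H^1$. Since $d/p=1/3$, the inequalities of H\"older, Gagliardo--Nirenberg and Young give
\[
 \int g^2|v|^2\leq\|g\|_p^2\|v\|_{\frac{2p}{p-2}}^2
 \leq C\|g\|_p^2\|v\|_{H^1}^{2/3}\|v\|_2^{4/3}
 \leq\tfrac12\|Dv\|_2^2+C(1+\|g\|_p^3)\|v\|_2^2 .
\]
We conclude using $\|Dv\|_2^2\leq2\int|Dz|^2u_t+\frac12\int g^2|v|^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stab}}

We first consider one species and omit the index $i$. Set
\[
 w=\mu-\tilde\mu,\qquad q=\phi-\tilde\phi,\qquad u=\tilde\mu+\delta,
\]
and let $K$ be associated with this weight $u$. For $t>0$, define
\begin{equation}\label{eq:D}
 \D(t)=\max_{\zeta\in H^1(\Omega)}\Bigl\{2\int w_t\zeta-\int u_t|\nabla\zeta|^2\Bigr\}.
\end{equation}
By (P1), $\D$ is continuous on $(0,T]$. The maximizer $\zeta_t$ with zero mean solves
\begin{equation}\label{eq:zeta}
 -\dv(u_t\nabla\zeta_t)=w_t,\qquad\partial_n\zeta_t=0,
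\end{equation}
and $\D(t)=\int w_t\zeta_t=\int u_t|\nabla\zeta_t|^2$. Testing \eqref{eq:zeta} with $1$-Lipschitz functions gives
\begin{equation}\label{eq:W1}
 W_1(\mu_t,\tilde\mu_t)^2\leq(1+|\Omega|)\,\D(t).
\end{equation}

\begin{lemma}\label{lem:energy}
In the sense of distributions on $(0,T)$,
\[
 \D'\leq CK\D+C\delta-2\int qw .
\]
\end{lemma}

\begin{proof}
Fix $s>0$. On $[s,T]$, the coefficient $u_t$ is uniformly H\"older and bounded below, and $w_t$ is bounded. By the Schauder estimates for equations in divergence form, $\zeta_t$ is bounded in $C^1(\overline\Omega)$. Since $-\Delta\zeta=(w+\nabla u\cdot\nabla\zeta)/u$, it follows that $\zeta\in L^p(s,T;W^{2,p})$. In particular, $\zeta$ and $|\nabla\zeta|^2$ belong to $L^2(s,T;H^1)$.

Using $\zeta_t$ as a competitor at time $t-h$ in \eqref{eq:D}, we find
\[
 \frac{\D(t)-\D(t-h)}h\leq2\int\frac{w_t-w_{t-h}}h\,\zeta_t-\int\frac{u_t-u_{t-h}}h\,|\nabla\zeta_t|^2 .
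\]
The difference quotients of $w$ and $u$ converge in $L^2$, locally in time, with values in the dual of $H^1$. Since $\mu\nabla\phi-\tilde\mu\nabla\tilde\phi=w\nabla\phi+\tilde\mu\nabla q$, letting $h\to0$ gives $\frac12\D'\leq I_1+I_2+I_3$, where
\begin{align*}
 I_1&=-\int\nabla w\cdot\nabla\zeta+\int\nabla u\cdot D^2\zeta\,\nabla\zeta,\\
 I_2&=-\int w\nabla\phi\cdot\nabla\zeta+\int\tilde\mu\,\nabla\tilde\phi\cdot D^2\zeta\,\nabla\zeta,
 \qquad I_3=-\int\tilde\mu\,\nabla q\cdot\nabla\zeta .
\end{align*}
Write $H^2=\int u|D^2\zeta|^2$ and $R=D^2\zeta\,\nabla\zeta-\Delta\zeta\,\nabla\zeta$. For smooth $\zeta$ with $\partial_n\zeta=0$, we have $\dv R=|D^2\zeta|^2-(\Delta\zeta)^2$. On the boundary, $R\cdot n$ is minus the second fundamental form evaluated at $\nabla\zeta$, so it is nonpositive. Therefore
\[
 \int\nabla u\cdot R\leq-H^2+\int u(\Delta\zeta)^2,
\]
and this extends by density to $\zeta\in W^{2,p}$ with $\partial_n\zeta=0$. By \eqref{eq:zeta},
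\[
 I_1=\int w\Delta\zeta+\int\nabla u\cdot D^2\zeta\,\nabla\zeta
 =-\int u(\Delta\zeta)^2+\int\nabla u\cdot R\leq-H^2 .
\]
Next, $w/u=-\Delta\zeta-\nabla\log u\cdot\nabla\zeta$. Lemma~\ref{lem:Hardy} with $z=\nabla\zeta$ gives $(\int w^2/u)^{1/2}\leq C(H+K\sqrt\D)$. As $\tilde\mu\leq u$ and $K\geq1$, we obtain
\[
 I_2\leq C(H+K\sqrt\D)\sqrt\D\leq H^2+CK\D .
\]
Finally, we test \eqref{eq:zeta} with $q$ and use $\delta\leq u$:
\[
 I_3=-\int qw+\delta\int\nabla q\cdot\nabla\zeta\leq-\int qw+2L\sqrt{\delta|\Omega|\,\D}.
\]
Adding the three estimates proves the lemma.
\end{proof}

The quantity $\D$ need not be finite at time zero, so we start Gronwall's lemma at time $t_1$.

\begin{lemma}\label{lem:initial}
If $W_1(\mu_0,\tilde\mu_0)\leq\delta^{(d+3)/2}$ and $t_1\leq T$, then $\D(t_1)\leq C\delta$.
\end{lemma}

\begin{proof}
The bound on $\nabla k_{t_1}$ gives $\|P_{t_1}(\mu_0-\tilde\mu_0)\|_\infty\leq C\delta$. We apply Lemma~\ref{lem:compare} to both solutions. For $0<r<t_1$, it gives $P_{t_1-r}\tilde\mu_r\leq2u_{t_1}$ and
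\[
 P_{t_1-r}\mu_r\leq2(\mu_{t_1}+\delta)\leq3(P_{t_1}\mu_0+\delta)\leq C(P_{t_1}\tilde\mu_0+\delta)\leq Cu_{t_1}.
\]
Let $\zeta=\zeta_{t_1}$. By \eqref{eq:Duhamel}, \eqref{eq:heat} and the $L^1$ Poincar\'e inequality on $\Omega$,
\begin{align*}
 \D(t_1)=\int w_{t_1}\zeta
 &\leq C\delta\int|\zeta|+L\int_0^{t_1}\!\!\int|\nabla\zeta|\,P_{t_1-r}(\mu_r+\tilde\mu_r)\dd r\\
 &\leq C\delta\int|\nabla\zeta|+Ct_1\int|\nabla\zeta|\,u_{t_1}\leq C\sqrt{\delta\,\D(t_1)}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:stab}]
Since $W_1$ is bounded, we may assume that $\eta\leq1$. Take $\delta\in(0,1]$ with $\delta\geq\eta$. For $t\leq t_1$, formulas \eqref{eq:Duhamel} and \eqref{eq:heat} give
\[
 W_1(\mu_t,\tilde\mu_t)\leq W_1(\mu_0,\tilde\mu_0)+2mLt\leq C\delta .
\]
For $t\geq t_1$, let $\D$ and $K$ now denote the sums of the corresponding quantities over the species. Let $e(t)$ be the integrand in the definition of $\eta$. Summing Lemma~\ref{lem:energy} and using \eqref{eq:W1}, we get
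\[
 \D'\leq CK\D+C\delta+2e .
\]
Gronwall's lemma, together with Lemmas~\ref{lem:K} and~\ref{lem:initial}, gives $\D(t)\leq C\delta\exp(C\Lambda^{3/4})$ on $[t_1,T]$. Since $\Lambda=1+\log(1/\delta)$, this is at most $C_\gamma\delta^\gamma$. By \eqref{eq:W1}, it remains to choose $\delta=\eta$ if $\eta>0$, and to let $\delta\to0$ if $\eta=0$.
\end{proof}

\section{Well-posedness for convex functionals and transport costs}\label{sec:wp}

Let $\F:\Pp^m\to\R$ be convex under mixtures and $L$-Lipschitz for $W_1$. We denote by $\partial\F(\mu)$ the set of $m$-tuples $\phi$ of Lipschitz functions such that
\[
 \F(\nu)\geq\F(\mu)+\langle\phi,\nu-\mu\rangle\qquad\text{for all }\nu\in\Pp^m .
\]
A \emph{flow of $\F$} is a solution $(\mu,\phi)$ with $\phi_t\in\partial\F(\mu_t)$ for almost every $t$.

\begin{theorem}[Nonsmooth mean-field Langevin dynamics]\label{thm:wp}
For every $\mu_0\in\Pp^m$ and every $T>0$, there is a flow of $\F$ on $[0,T]$ starting from $\mu_0$. The curve $\mu$ and the drifts $\nabla\phi^i$ are unique. Moreover, for every $0<\alpha<1/(d+3)$, any two flows satisfy
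\[
 \sup_{t\in[0,T]}W_1(\mu_t,\tilde\mu_t)\leq C(\Omega,m,L,T,\alpha)\,W_1(\mu_0,\tilde\mu_0)^\alpha .
\]
\end{theorem}

\begin{proof}
For two flows, adding the two subgradient inequalities gives
\[
 \langle\phi_t-\tilde\phi_t,\mu_t-\tilde\mu_t\rangle\geq0 .
\]
So Theorem~\ref{thm:stab} applies with $M=0$ and $\eta=W_1(\mu_0,\tilde\mu_0)^{2/(d+3)}$. In particular, the curve is unique. If $\mu=\tilde\mu$, subtracting the equations and testing with $\phi^i-\tilde\phi^i$ gives $\int\mu^i|\nabla(\phi^i-\tilde\phi^i)|^2=0$. Since $\mu^i>0$, the drifts agree. It remains to construct a flow with $L$-Lipschitz potentials, which also gives the stated dependence of the constant.

Each $\partial\F(\mu)$ contains a tuple of $L$-Lipschitz functions. Indeed, consider the space of $m$-tuples of signed measures with zero mass, with the Kantorovich--Rubinstein norm. On this space,
\[
 \sigma\longmapsto\inf_{\nu\in\Pp^m}\bigl\{\F(\nu)+L\|\mu+\sigma-\nu\|\bigr\}
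\]
is a convex $L$-Lipschitz extension of $\F(\mu+\cdot)$. By the Hahn--Banach theorem, it has a subgradient at zero, which is represented by $L$-Lipschitz functions.

For $h>0$, we define $\mu^h$ by solving \eqref{eq:FP} successively on the intervals $[jh,(j+1)h]$. On each of them, we use a fixed $L$-Lipschitz element $\phi^h$ of $\partial\F(\mu^h_{jh})$, normalized to have zero Lebesgue mean. By \eqref{eq:Duhamel} and the standard bound $\|P_r\xi-\xi\|_\infty\leq C\sqrt r\,\|\nabla\xi\|_\infty$, we have $W_1(\mu^h_t,\mu^h_s)\leq C|t-s|^{1/2}$.

Along a subsequence, $\mu^h$ therefore converges to a curve $\mu$ uniformly in $W_1$. By (P1), the densities converge uniformly on $[s,T]\times\overline\Omega$ for every $s>0$. We may also assume that $\phi^h$ and $\nabla\phi^h$ converge weakly-$*$ to $\phi$ and $\nabla\phi$. Then $(\mu,\phi)$ is an $L$-solution. For every $\nu$ and every $t$,
\[
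 \F(\nu)\geq\F(\mu^h_t)+\langle\phi^h_t,\nu-\mu^h_t\rangle-C\sqrt h .
\]
We integrate against a nonnegative function of time and let $h\to0$, for $\nu$ in a countable dense set of tuples of absolutely continuous measures. This shows that $\phi_t\in\partial\F(\mu_t)$ for almost every $t$.
\end{proof}

We now return to \eqref{eq:system}. A solution of this system is a solution $(\mu,\phi)$ such that $(\phi^i_t-V_i)_i$ is a Kantorovich potential for $\T_c(\mu_t)$, for almost every $t$.

\begin{corollary}[Systems coupled by optimal transport]\label{cor:OT}
Let $d\geq1$ and $m\geq2$, and let $c,V_1,\dots,V_m$ be Lipschitz. For every $\mu_0\in\Pp^m$, system \eqref{eq:system} has a solution, which is unique up to additive constants in the potentials. It depends on $\mu_0$ as in Theorem~\ref{thm:wp}.
\end{corollary}

\begin{proof}
The functional $\T_c$ is convex, by mixing optimal plans, and Lipschitz for $W_1$, by gluing. A Kantorovich potential $\varphi$ for $\T_c(\mu)$ satisfies $\langle\varphi,\nu\rangle\leq\T_c(\nu)$ for all $\nu$, with equality at $\mu$. Hence it belongs to $\partial\T_c(\mu)$. Conversely, let $\varphi\in\partial\T_c(\mu)$. Taking for $\nu$ a tuple of Dirac masses gives
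\[
 \sum_i\varphi^i(x_i)\leq c(x)+\langle\varphi,\mu\rangle-\T_c(\mu),
\]
so $\varphi$ is a Kantorovich potential after subtraction of a constant. We apply Theorem~\ref{thm:wp} to $\F=\T_c+\langle V,\cdot\rangle$.
\end{proof}

In the entropic regularization of \eqref{eq:system}, $\varphi_t$ is replaced by the Schr\"odinger potential $\varphi^\varepsilon_t$ of the current marginals $\mu^\varepsilon_t$. This means that, with $f_t(x)=\sum_i\varphi^{\varepsilon,i}_t(x_i)-c(x)$, the measure
\[
 \pi_t=e^{f_t/\varepsilon}\,\mu^{\varepsilon,1}_t\otimes\dots\otimes\mu^{\varepsilon,m}_t
\]
has marginals $\mu^{\varepsilon,i}_t$.

\begin{corollary}[Vanishing regularization]\label{cor:entropic}
Under the assumptions of Corollary~\ref{cor:OT}, let $\mu$ solve \eqref{eq:system}. Let $\mu^\varepsilon$ solve the regularized system with the same initial datum, where $0<\varepsilon\leq1/2$. For every $0<\alpha<1/2$,
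\[
 \sup_{t\in[0,T]}W_1(\mu_t,\mu_t^\varepsilon)\leq C_\alpha\,\varepsilon^\alpha ,
\]
where $C_\alpha$ depends neither on $\varepsilon$ nor on the initial datum.
\end{corollary}

\begin{proof}
The marginal constraints express $\varphi^{\varepsilon,i}_t$ as a soft minimum of functions of the form $c(\dots,x_i,\dots)+\text{const}$. So the potentials, and hence $f_t$, are Lipschitz uniformly in $\varepsilon$. Since $\pi_t$ has mass one, $\min f_t\leq0\leq\max f_t$, and thus $\max f_t\leq C$. We next restrict $\pi_t$ to a product of balls of radius $\varepsilon$ around a maximum point of $f_t$. With \eqref{eq:Aronson}, this gives
\[
 \max f_t\leq C\varepsilon\bigl(\log(1/\varepsilon)+1/t\bigr).
\]
The two bounds together yield $\int_0^T\max f_t\dd t\leq C\varepsilon\log(1/\varepsilon)$.

Now $\int f_t\dd\pi_t\geq0$, because it is $\varepsilon$ times a relative entropy. Hence $\langle\varphi^\varepsilon_t,\mu^\varepsilon_t\rangle\geq\T_c(\mu^\varepsilon_t)\geq\langle\varphi_t,\mu^\varepsilon_t\rangle$. We also have $\langle\varphi^\varepsilon_t,\mu_t\rangle\leq\T_c(\mu_t)+\max f_t=\langle\varphi_t,\mu_t\rangle+\max f_t$. Therefore
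\[
 \langle\varphi^\varepsilon_t-\varphi_t,\mu_t-\mu^\varepsilon_t\rangle\leq\max f_t,
\]
and Theorem~\ref{thm:stab} applies with $\eta\leq C\varepsilon\log(1/\varepsilon)$.
\end{proof}

\begin{remark}
The parameter $M$ in Theorem~\ref{thm:stab} preserves uniqueness when smooth interaction terms $\sum_jU_{ij}*\mu^j$, with $U_{ij}\in C^2(\R^d)$, are added to the potentials. No sign or symmetry is needed for these terms. Some assumption on the nonsmooth part is necessary, however. On $\Omega=(-1,1)$, consider
\[
 \phi_t(x)=-x\,\operatorname{sign}\Bigl(\int y\dd\mu_t(y)\Bigr),
\]
which derives from the concave functional $-|\int y\dd\mu|$, and let $\mu_0$ be uniform. The linear equation with $\phi=-x$ has a positive mean for all $t>0$, by the maximum principle for the distribution function. Its solution and the mirror image of that solution are two different solutions of the nonlinear equation.
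\end{remark}

\section{Convergence to equilibrium for the quadratic cost}\label{sec:LSI}

Let $m=2$ and $c(x,y)=\frac\lambda2|x-y|^2$, with $\lambda>0$. We assume that $V_i\in C^1(\overline\Omega)$ and that $V_i-\frac{\kappa_i}2|\cdot|^2$ is convex for some $\kappa_i\in\R$. The number $\kappa$ in \eqref{eq:kappa} is the largest one such that
\begin{equation}\label{eq:form}
 \kappa_1|z_1|^2+\kappa_2|z_2|^2+\lambda|z_1-z_2|^2\geq\kappa\bigl(|z_1|^2+|z_2|^2\bigr),\qquad z_1,z_2\in\R^d .
\end{equation}
The energy $\En$ defined in \eqref{eq:energy} is lower semicontinuous and strictly convex under mixtures, so it has a unique minimizer $\mu_*$. If $\varphi$ is a Kantorovich potential for $\T_c(\mu)$, we set
\[
 \xi_i=\nabla(\log\mu^i+V_i+\varphi^i),\qquad \I(\mu)=\sum_{i=1}^2\int|\xi_i|^2\dd\mu^i .
\]

\begin{theorem}[Logarithmic Sobolev inequality for two species]\label{thm:LSI}
Assume that $\kappa>0$. If $\log\mu^1$ and $\log\mu^2$ belong to $W^{1,p}(\Omega)$ for some $p>\max(d,2)$, then
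\begin{equation}\label{eq:LSI}
 \En(\mu)-\En(\mu_*)\leq\frac1{2\kappa}\,\I(\mu).
\end{equation}
Consequently, every solution of \eqref{eq:system} satisfies, for $0<s\leq t$,
\begin{equation}\label{eq:decay}
 \frac14\sum_{i=1}^2\|\mu^i_t-\mu^i_*\|_{L^1}^2\leq\En(\mu_t)-\En(\mu_*)\leq e^{-2\kappa(t-s)}\bigl(\En(\mu_s)-\En(\mu_*)\bigr).
\end{equation}
\end{theorem}

We follow the transport proof of the logarithmic Sobolev inequality \cite{CE}. Optimal couplings between $\mu^i$ and $\mu^i_*$ are not suited to the term $W_2^2$. They are replaced by generalized geodesics, for which we need the following inequality.

\begin{lemma}\label{lem:tangent}
Let $X$ and $Y$ be images of the same absolutely continuous random vector by two gradients of convex functions. Let $\rho,\sigma\in\Pp$ be their laws. If $\log\rho\in W^{1,p}(\Omega)$ for some $p>d$, and $\sigma$ has finite entropy, then
\[
 \int\sigma\log\sigma\geq\int\rho\log\rho+\E\bigl[\nabla\log\rho(X)\cdot(Y-X)\bigr].
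\]
\end{lemma}

\begin{proof}
Let $\rho_s\in\Pp$ be the law of $X_s=X+s(Y-X)$. Entropy is convex along this generalized geodesic \cite[Proposition~9.3.9]{AGS}. Since also $\int\rho_s\log\rho_s\geq\int\rho_s\log\rho$, we have
\[
 \int\sigma\log\sigma-\int\rho\log\rho
 \geq\frac1s\Bigl(\int\rho_s\log\rho_s-\int\rho\log\rho\Bigr)
 \geq\E\,\frac{\log\rho(X_s)-\log\rho(X)}s .
\]
Extend $\ell=\log\rho$ to a function in $W^{1,p}(\R^d)$ and fix $r\in(d,p)$. By Morrey's inequality, $\ell$ is differentiable almost everywhere, and $|\ell(y)-\ell(x)|\leq g(x)|y-x|$. Here $g^r$ is a constant multiple of the maximal function of $|\nabla\ell|^r$, so that $g\in L^p$. As $\rho$ is bounded, we can let $s\to0$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LSI}]
We use the coupling from the proof of \cite[Theorem~2.1]{GMW}. Take $X_1$ with law $\mu^1$. Let $X_2$ and $Y_2$ be its images under the Brenier maps from $\mu^1$ to $\mu^2$ and from $\mu^1$ to $\mu_*^2$. Let $Y_1$ be the image of $Y_2$ under the Brenier map from $\mu^2_*$ to $\mu^1_*$. All four measures are absolutely continuous, so $X_1$ is also the image of $Y_2$ under a Brenier map.

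Lemma~\ref{lem:tangent} thus applies to $(X_2,Y_2)$, with base $X_1$, and to $(X_1,Y_1)$, with base $Y_2$. Set $Z_i=Y_i-X_i$. By the assumption on $V_i$,
\[
 V_i(Y_i)\geq V_i(X_i)+\nabla V_i(X_i)\cdot Z_i+\frac{\kappa_i}2|Z_i|^2 .
\]
Both pairs $(X_1,X_2)$ and $(Y_1,Y_2)$ are optimal couplings. Moreover, $\nabla\varphi^1(X_1)=\lambda(X_1-X_2)=-\nabla\varphi^2(X_2)$ almost surely. Expanding $|Y_1-Y_2|^2$ therefore gives
\[
 \frac\lambda2W_2^2(\mu_*^1,\mu_*^2)=\frac\lambda2W_2^2(\mu^1,\mu^2)
 +\sum_{i=1}^2\E\bigl[\nabla\varphi^i(X_i)\cdot Z_i\bigr]+\frac\lambda2\E|Z_1-Z_2|^2 .
\]
Adding these relations and using \eqref{eq:form}, we obtain
\[
 \En(\mu_*)-\En(\mu)\geq\sum_{i=1}^2\E\Bigl[\xi_i(X_i)\cdot Z_i+\frac\kappa2|Z_i|^2\Bigr]\geq-\frac1{2\kappa}\I(\mu),
\]
which is \eqref{eq:LSI}.

Now let $(\mu,\phi)$ solve \eqref{eq:system}. By (P1) and \eqref{eq:Aronson}, the function $t\mapsto\En(\mu_t)$ is continuous for $t>0$, and \eqref{eq:LSI} applies at almost every time. Convexity under mixtures gives
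\[
 \En(\mu_t)-\En(\mu_{t-h})\leq\langle\log\mu_t+\phi_t,\mu_t-\mu_{t-h}\rangle .
\]
We divide by $h$ and pass to the limit as in Lemma~\ref{lem:energy}. This yields $\frac{\mathrm d}{\mathrm dt}\En(\mu_t)\leq-\I(\mu_t)$ in the sense of distributions, and the second inequality in \eqref{eq:decay} follows. For the first one, convexity and Pinsker's inequality give
\[
 \En(\mu_*)\leq\En\Bigl(\frac{\mu_t+\mu_*}2\Bigr)
 \leq\frac{\En(\mu_t)+\En(\mu_*)}2-\frac18\sum_{i=1}^2\|\mu^i_t-\mu^i_*\|_{L^1}^2 .\qedhere
\]
\end{proof}

\begin{remark}
The constant $\kappa$ is the exact one for quadratic potentials $V_i=\frac{\kappa_i}2|\cdot|^2$ on the whole space. In that case, a centered minimizer translated by $(a_1,a_2)$ has an excess energy equal to half of the left-hand side of \eqref{eq:form}, evaluated at $(a_1,a_2)$. Its fields are the constants $\xi_1=\kappa_1a_1+\lambda(a_1-a_2)$ and $\xi_2=\kappa_2a_2+\lambda(a_2-a_1)$. The two sides of \eqref{eq:LSI} then agree whenever $(a_1,a_2)$ achieves equality in \eqref{eq:form}.
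\end{remark}

\end{document}
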